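\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Two-regular subgraphs: a short proof]{A short proof of the Han--Kim theorem\\ on two-regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Kim proved that for odd $k\ge 3$ and large $n$, the largest $k$-uniform hypergraphs on $n$ vertices without a $2$-regular subgraph are those formed by a full $k$-star and a maximal matching omitting its center. We give a short proof of this theorem by elementary counting. The proof is self-contained, including its stability step, and it also yields the theorem of Mubayi and Verstra\"ete for even $k$.
\end{abstract}

\maketitle

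\section{Introduction}

A classical Tur\'an-type problem of Erd\H{o}s~\cite{Erdos77} concerns generalized $4$-cycles, which consist of two different pairs of disjoint edges with the same union. Write $f_k(n)$ for the largest size of an $n$-vertex $k$-uniform hypergraph that contains none. The \emph{full $k$-star} with \emph{center} $v$ is the family of all $k$-sets of vertices containing $v$. By adding a matching to it, F\"uredi~\cite{Furedi} obtained $f_k(n)\ge\binom{n-1}{k-1}+\lfloor\frac{n-1}{k}\rfloor$, and he conjectured equality for $k\ge4$ and large $n$. Huang, Ma and Yang~\cite{HMY} recently proved this conjecture, and Zhang~\cite{Zhang} proved F\"uredi's companion conjecture that $f_3(n)\le\binom n2$.

A generalized $4$-cycle covers each of its vertices exactly twice. Mubayi and Verstra\"ete studied the problem in which every subgraph with this property is forbidden, and solved it for even $k$.

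\begin{theorem}[\cite{MV}]\label{thm:even}
Let $k\ge4$ be even and let $n$ be sufficiently large. Among the $n$-vertex $k$-uniform hypergraphs with no $2$-regular subgraphs, the largest are exactly the full $k$-stars.
\end{theorem}

Their conjecture for odd $k$ was confirmed by Han and Kim. The purpose of this paper is to give a simpler proof of that result.

\begin{theorem}[\cite{HK}]\label{thm:main}
For each odd $k\ge3$ there is an $n_k$ such that, for $n\ge n_k$, every $n$-vertex $k$-uniform hypergraph $H$ with no $2$-regular subgraphs satisfies
\[
|H|\le\binom{n-1}{k-1}+\left\lfloor\frac{n-1}{k}\right\rfloor .
\]
Equality holds if and only if $H$ consists of a full $k$-star and a maximal matching omitting its center.
\end{theorem}

We know of two earlier proofs. Han and Kim quote the asymptotic and stability theorems of~\cite{MV}, together with results on matchings and on intersecting families. They then distinguish cases by the order of magnitude of the number of missing star edges, and carry out three double counts of pairs of edges. For $k\ge5$, the upper bound and the uniqueness also follow from the stronger theorem of~\cite{HMY}, whose proof goes through Baranyai's theorem and an involved deletion lemma.

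We too use the stability method, but we quote none of these results, and we shorten both of its steps. For the stability step, we start from the idea of counting matchings by their unions, which is due to Mubayi and Verstra\"ete~\cite[Lemma~1]{MV} (see also~\cite[Section~2]{K}). We observe that this count can be iterated so as to halve a vertex cover repeatedly. The resulting cover is so small that one application of the Cauchy--Schwarz inequality finds the center of the star. For the exact step, we keep the notation and the two-part plan of~\cite{HK}, and we use \emph{heavy} sets, which are essentially the members of the families $\mathcal Q_i$ of~\cite[Section~3.1]{HMY}. The new point is a bound on the links of $(k-2)$-sets, Claim~\ref{cl:links}(ii). It replaces the case distinction and all three double counts.

\section{Preliminaries}

Throughout, $k\ge3$ is fixed and $r:=k-1\ge2$. The constants in $O(\cdot)$ and the rates of convergence in $o(\cdot)$, as $n\to\infty$, depend only on $k$. We identify a hypergraph with its edge set. A \emph{$2$-regular subgraph} is a nonempty set of edges such that every vertex lies in either none or exactly two of them. We write $d_H(S)$ for the number of edges of $H$ containing a set $S$, and $N_H(a):=\{e\setminus\{a\}:a\in e\in H\}$ for the link of a vertex $a$. An \emph{equipartition} of a set is a partition into two parts of equal size.

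The first lemma finds a few vertices that meet almost all edges.

\begin{lemma}\label{lem:cover}
Let $H$ be an $n$-vertex $k$-uniform hypergraph with no $2$-regular subgraphs, where $n$ is arbitrary. For every integer $t\ge1$, some set of at most $kt$ vertices meets all but at most $12kn^r/t$ edges. In particular, $|H|\le13kn^r$.
\end{lemma}

\begin{proof}
Distinct matchings in $H$ have distinct unions, since otherwise their symmetric difference is $2$-regular. We deduce the following for every integer $m\ge1$.
\begin{itemize}
\item[$(*)$] If a set $T$ of at most $2km$ vertices meets every edge of $F\subseteq H$, then some set of at most $km$ vertices meets all but at most $b:=6kn^r/m$ edges of $F$.
\end{itemize}
Suppose not. Then we can pick $m$ disjoint edges of $F$ one by one, with more than $b$ choices each time, so $F$ has more than $b^m/m!$ matchings of size $m$. The union of such a matching consists of an $m$-subset of $T$ and $rm$ further vertices. Hence
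\[
\frac{b^m}{m!}<\binom{2km}{m}\binom{n}{rm}\le\frac1{m!}\left(2km\Big(\frac{3n}{rm}\Big)^{r}\right)^{m}\le\frac{b^m}{m!},
\]
where the last step uses $(3/r)^r\le3$ and $m^{1-r}\le1/m$. This contradiction proves $(*)$.

Choose $j\ge0$ with $2^jt\ge n$. Starting from $F=H$ and $T=V(H)$, apply $(*)$ with $m=2^jt,2^{j-1}t,\dots,t$ in turn, each time discarding the edges that miss the new set. The last set has at most $kt$ vertices, and at most $\sum_{i\ge0}6kn^r/(2^it)=12kn^r/t$ edges are discarded. For the bound on $|H|$, take $t=1$ and note that $k$ vertices meet at most $kn^r$ edges.
\end{proof}

The second lemma is a form of the stability theorem of~\cite{MV}.

\begin{lemma}\label{lem:stability}
Let $H$ be an $n$-vertex $k$-uniform hypergraph with no $2$-regular subgraphs. If $|H|\ge\binom{n-1}{r}$, then some vertex lies in all but $o(n^r)$ edges of $H$.
\end{lemma}

\begin{proof}
Let $T$ be the set given by Lemma~\ref{lem:cover} for $t=\lceil n^{1/6}\rceil$, and write $d(y,a):=d_H(\{y,a\})$. Partition $V(H)\setminus T$ into sets $U_z$, $z\in T$, by putting each vertex $a$ into a set $U_z$ for which $d(z,a)$ is largest.

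Fix distinct $y,z\in T$. The sum $\sum_{a\notin T}d(y,a)d(z,a)$ counts the triples $(a,Y,Z)$ with $a\notin T$, $y\in Y\in N_H(a)$ and $z\in Z\in N_H(a)$. There are $O(n^{2r-3})$ intersecting pairs $(Y,Z)$, each in at most $n$ triples. There are at most $n^{2r-2}$ disjoint pairs, each in at most one triple, because the sets $Y\cup\{a\}$, $Y\cup\{a'\}$, $Z\cup\{a\}$, $Z\cup\{a'\}$ with $a\ne a'$ would form a $2$-regular subgraph. So the sum is $O(n^{2r-2})$. By the Cauchy--Schwarz inequality and the definition of $U_z$,
\begin{equation}\label{eq:CS}
\Big(\sum_{a\in U_z}d(y,a)\Big)^2\le n\sum_{a\in U_z}d(y,a)^2\le n\sum_{a\in U_z}d(y,a)d(z,a)=O(n^{2r-1}).
\end{equation}

Call an edge \emph{good} if it consists of a vertex $y\in T$ and $r$ vertices of $U_y$. Any other edge misses $T$, or has at least two vertices in $T$, or contains some $y\in T$ and some $a\in U_z$ with $z\ne y$. By the choice of $T$ and~\eqref{eq:CS}, the number of edges that are not good is
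\[
O\big(n^r/t+t^2n^{r-1}+t^2n^{r-1/2}\big)=o(n^r).
\]
Choose $v\in T$ with $|U_v|$ largest. Counting the good edges gives
\[
(1-o(1))\frac{n^r}{r!}\le\sum_{y\in T}\binom{|U_y|}{r}\le\frac{n|U_v|^{r-1}}{r!},
\]
so $|U_v|=n-o(n)$. Thus at most $\sum_{y\ne v}|U_y|^r\le(n-|U_v|)^r=o(n^r)$ good edges omit $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $k\ge3$ be odd. A full $k$-star together with a maximal matching omitting its center has the stated number of edges. A $2$-regular subgraph of it cannot lie within the matching, so it has exactly two star edges $f_1,f_2$, and its other edges partition $f_1\triangle f_2$. Then $k$ divides $2|f_1\setminus f_2|$, which is impossible as $k$ is odd and $0<|f_1\setminus f_2|<k$. So the bound is attained.

Now let $n$ be large, and let $H$ be an $n$-vertex $k$-uniform hypergraph with no $2$-regular subgraphs and with $|H|\ge\binom{n-1}{r}+\lfloor\frac{n-1}k\rfloor$. Take the vertex $v$ given by Lemma~\ref{lem:stability}, and put
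\[
V':=V(H)\setminus\{v\},\qquad H^*:=H[V'],\qquad \tilde H:=\binom{V'}{r}\setminus N_H(v),\qquad x:=|\tilde H|.
\]
Thus $x$ counts the missing star edges, and $|H|=\binom{n-1}{r}-x+|H^*|$. It follows that
\begin{equation}\label{eq:x}
x+\left\lfloor\frac{n-1}k\right\rfloor\le|H^*|=o(n^r).
\end{equation}
If $H^*$ is a matching, then~\eqref{eq:x} forces $x=0$ and $|H^*|=\lfloor\frac{n-1}k\rfloor$, as required. So assume that $H^*$ is not a matching. We will split $H^*$ into a part $H_1$ with $o(x)$ edges and a part $H_0$ with at most $(x+n-1)/k$ edges, and this will contradict~\eqref{eq:x}.

\subsection{Preparation}
For $1\le s\le r$, call an $s$-set $S\subseteq V'$ \emph{heavy} if $d_{\tilde H}(S)\ge\frac12\binom{n-2k}{r-s}$. In particular, the heavy $r$-sets are the members of $\tilde H$. The degrees of the $s$-sets in $\tilde H$ sum to $\binom rs x$, so the number $h_s$ of heavy $s$-sets satisfies
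\begin{equation}\label{eq:heavy}
h_s=O(xn^{s-r})=o(n^s).
\end{equation}
Let $W:=\{w\in V':\{w\}\text{ is heavy}\}$. Let $H_1$ consist of the edges of $H^*$ that contain a heavy set of size at most $k-2$, and let $H_0:=H^*\setminus H_1$.

The next claim uses the configuration of~\cite[Claim~3.1]{HK}. Its case $S=e_1\setminus e_2$ corresponds to~\cite[Lemma~3.1]{HMY}.

\begin{claim}\label{cl:heavy}
If two distinct edges $e_1,e_2\in H^*$ intersect, then every equipartition $\{S,S'\}$ of $e_1\triangle e_2$ has a heavy part.
\end{claim}

\begin{proof}
Let $s:=|S|$, so that $1\le s\le r$. There are at least $\binom{n-2k}{r-s}$ sets $A\subseteq V'\setminus(e_1\cup e_2)$ of size $r-s$. For each of them, the four $k$-sets
\[
e_1,\quad e_2,\quad A\cup S\cup\{v\},\quad A\cup S'\cup\{v\}
\]
form a $2$-regular hypergraph, so $A\cup S$ or $A\cup S'$ lies in $\tilde H$. Hence $d_{\tilde H}(S)+d_{\tilde H}(S')\ge\binom{n-2k}{r-s}$.
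\end{proof}

By assumption, $H^*$ has two intersecting edges. If they share at least two vertices, then Claim~\ref{cl:heavy} gives a heavy set of size less than $r$, and so $x\ge(n-2k)/2$. If they share just one vertex, then the $\frac12\binom{2r}{r}\ge3$ equipartitions of their symmetric difference give distinct members of $\tilde H$. In both cases
\begin{equation}\label{eq:three}
x\ge3.
\end{equation}

\begin{claim}\label{cl:links}
The following hold.
\begin{itemize}
\item[(i)] For each $r$-set $R\subseteq V'$, at most one vertex $a\notin W$ satisfies $R\cup\{a\}\in H^*$.
\item[(ii)] For each $(k-2)$-set $Q\subseteq V'$, only $o(n)$ pairs $P\subseteq V'\setminus W$ satisfy $Q\cup P\in H^*$.
\end{itemize}
\end{claim}

\begin{proof}
If $R\cup\{a\}$ and $R\cup\{b\}$ are distinct edges of $H^*$, then $\{a\}$ or $\{b\}$ is heavy by Claim~\ref{cl:heavy}. This proves (i).

By (i), the pairs $P$ in (ii) form a matching, say of size $D$. For any two of them, $\{a,b\}$ and $\{c,d\}$, the corresponding edges meet in $Q\ne\emptyset$, so $\{a,c\}$ or $\{b,d\}$ is heavy by Claim~\ref{cl:heavy}. This heavy pair determines the two members of the matching that it joins. Therefore $\binom D2\le h_2=o(n^2)$, and $D=o(n)$.
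\end{proof}

\subsection{Size of $H_1$}

\begin{claim}\label{cl:H1}
We have $|H_1|=o(x)$.
\end{claim}

\begin{proof}
We treat the edges with at most one vertex outside $W$ as in~\cite[Claim~3.7]{HK}. By Lemma~\ref{lem:cover} applied to $H[W]$ and by Claim~\ref{cl:links}(i), there are at most $13k|W|^r+|W|^r$ of them. This is $o(x)$, because~\eqref{eq:heavy} gives $|W|^r=h_1\cdot h_1^{r-1}=O(xn^{1-r})\cdot o(n^{r-1})$.

Every other edge $e\in H_1$ contains a heavy set $S$ with $|S|\le k-2$ and a pair $P$ disjoint from $S\cup W$. Indeed, if $e$ meets $W$, let $S$ consist of one vertex of $e\cap W$; otherwise any heavy subset of $e$ of size at most $k-2$ will do. To count these edges, choose $S$, then the $(k-2)$-set $Q=e\setminus P\supseteq S$, and then $P$. By Claim~\ref{cl:links}(ii) and~\eqref{eq:heavy}, their number is at most
\[
\sum_{s=1}^{k-2}h_s\cdot n^{k-2-s}\cdot o(n)=O(x/n)\cdot o(n)=o(x).\qedhere
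\]
\end{proof}

\subsection{Size of $H_0$}
The hypergraph $H_0$ turns out to be linear, so the count in the proof of~\cite[Claim~3.3]{HK} applies to it.

\begin{claim}\label{cl:H0}
We have $k|H_0|\le x+n-1$.
\end{claim}

\begin{proof}
Suppose that distinct edges $e_1,e_2\in H_0$ share a vertex $u$. By Claim~\ref{cl:heavy}, $e_1\setminus e_2$ or $e_2\setminus e_1$ is heavy, and by the definition of $H_0$ this set has size $r$. Hence $e_1\cap e_2=\{u\}$, and $e_1\setminus\{u\}$ or $e_2\setminus\{u\}$ lies in $\tilde H$. Since $r\ge2$, it follows that the $k|H_0|$ sets $e\setminus\{u\}$ with $u\in e\in H_0$ are distinct. It also follows that they all lie in $\tilde H$, with at most one exception for each $u\in V'$.
\end{proof}

Combining~\eqref{eq:x} with Claims~\ref{cl:H1} and~\ref{cl:H0}, we obtain
\[
x\le\frac{x+n-1}{k}-\left\lfloor\frac{n-1}{k}\right\rfloor+o(x)\le\frac{x+k-1}{k}+o(x),
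\]
that is, $\frac{k-1}{k}(x-1)\le o(x)$. But $\frac{k-1}{k}(x-1)\ge\frac49x>0$ by~\eqref{eq:three}. This is a contradiction for large $n$, and Theorem~\ref{thm:main} is proved. \qed

\section{Concluding Remarks}

The same argument proves Theorem~\ref{thm:even}. Let $k\ge4$ be even. A full $k$-star has no $2$-regular subgraphs, since such a subgraph would consist of just two distinct edges. Conversely, suppose that $H$ has no $2$-regular subgraphs and $|H|\ge\binom{n-1}{r}$. In the notation of Section~\ref{sec:proof} we have $x\le|H^*|=o(n^r)$, which is all that Claims~\ref{cl:heavy}--\ref{cl:H1} require. Let $\{S,S'\}$ be an equipartition of an edge $e\in H^*$. For every $(r-k/2)$-set $A\subseteq V'\setminus e$, the three sets $e$, $A\cup S\cup\{v\}$ and $A\cup S'\cup\{v\}$ form a $2$-regular hypergraph. As in Claim~\ref{cl:heavy}, one of $S$ and $S'$ is heavy. Since $k/2\le k-2$, we get $H^*=H_1$. Claim~\ref{cl:H1} now gives $x\le|H^*|\le x/2$ for large $n$, so $x=|H^*|=0$ and $H$ is a full $k$-star.

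Lemma~\ref{lem:cover} is the only step of the upper bound that uses $2$-regular subgraphs with more than four edges. The subgraphs it uses have unbounded size, so our argument does not reprove the result of~\cite{HMY}, where only generalized $4$-cycles are forbidden.

\end{document}
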